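\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[mathscr]{euscript}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand\theequation{\thesection.\arabic{equation}}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}

\newenvironment{Proof}{\noindent\emph{Proof\ }}{\hfill$\square$\par\medskip}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Pee{\mathbb P}
\newcommand\OO{\mathscr O}
\newcommand\HH{\mathscr H}
\newcommand\To{\longrightarrow}
\newcommand\End{\mathrm{End}\,}
\newcommand\tr{\mathrm{tr}\,}
\newcommand\xx{\mathbf x}
\newcommand\yy{\mathbf y}

\begin{document}

\title{A solution to Witten's problem on rank four bundles over Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{T} Thomas records the following problem of Witten. Find a
Calabi-Yau 3-fold $X$, a K\"ahler class on it, and a rank four bundle $E$
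such that
\begin{itemize}
\item[(1)] $\pi_1(X)\ne1$,
\item[(2)] $\Lambda^4E\cong\OO_X$,
\item[(3)] $\chi(E)=3$,
\item[(4)] $E$ is slope-polystable,
\item[(5)] the cup-product
$H^1(\Lambda^2E)\otimes H^1(E)\otimes H^1(E)\to H^3(\OO_X)\cong\C$
is not identically zero,
\item[(6)] its twist
$H^1(\Lambda^2E\otimes\alpha)\otimes H^1(E\otimes\beta)\otimes
H^1(E\otimes\gamma)\to\C$ is zero whenever $\alpha,\beta,\gamma$ are
non-trivial flat line bundles with trivial product,
\item[(7)] $E^*$ satisfies (5) and (6) as well,
\item[(8)] the pairing $H^1(\End E)\otimes H^1(E)\otimes H^1(E^*)\to\C$
can be determined, and
\item[(9)] $c_2(E)+c_2(F)=c_2(X)$ for a slope-polystable bundle $F$ of
small rank with $c_1(F)=0$.
\end{itemize}
Witten later added that the holonomy of $X$ should be larger than $SU(2)$.
Thomas solved the problem with (9) omitted, first on $K3\times T^2$ and then
on $(K3\times T^2)/\Z_2$, using direct sums of two bundles of rank two. He
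left open both (9) and the existence of an example with full structure group
$SU(4)$.

Here we solve the whole problem, with $X$ of holonomy $SU(3)$ and $E$ stable
of holonomy $SU(4)$. The simplest of our examples is as follows. Let
$Z\subset\Pee^3\times\Pee^3$ be the product of two Fermat cubic surfaces, and
consider its anticanonical divisors
\begin{align*}
Y&=\{x_0y_0+x_1y_1+x_2y_2+x_3y_3=0\},\\
Y'&=\{x_0y_0+x_1y_1+x_2y_2-\tfrac12x_3y_3=0\}.
\end{align*}
Then $X=Y/\Z_3$ is the manifold of Tian and Yau \cite{TY}, and $E$ is the
descent to $X$ of
$$
\Omega^1_Z(\log Y')\big|_Y.
$$
It has $c_2(E)=c_2(X)$, so (9) holds with $F$ trivial. Condition (6) holds
in a strong form: $H^1(\Lambda^2E)\cong\C$, while $\Lambda^2E\otimes\alpha$
has no cohomology at all for $\alpha$ non-trivial. The pairing in (8) is
identically zero.

Many three-generation bundles have been found since \cite{T}. Those of
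Bouchard and Donagi \cite{BD1,BD2} and of Braun, Candelas, Davies and Donagi
\cite{BCDD} satisfy (9), but have rank five. The rank four bundles of
\cite{BHOP,AGHL} are designed so that one of $H^1(E)$ and $H^1(E^*)$
vanishes, which is incompatible with (5) and (7). We know of no earlier
example satisfying all nine conditions.

Our bundles are deformations of $T^*X\oplus\OO_X$. The idea of using such
deformations is Witten's \cite{W}. It was developed by Huybrechts \cite{H}
and by Li and Yau \cite{LY}, and underlies \cite{BCDD}; related monads on the
Tian-Yau manifold appear in \cite{CDHS}. The work closest to ours is that of
Donagi, Reinbacher and Yau \cite{DRY}, who found special stable deformations
of $TX\oplus\OO_X$ satisfying (5) on the simply-connected quintic. From there
and from \cite{AGGHL} we take the strategy of computing the pairing in a
quotient of a polynomial ring, on a locus where $H^1(\Lambda^2E)$ jumps. The
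main new step is an explicit equation for a jumping locus
(Lemma \ref{jump}). Along it just one class appears, and that class pairs
non-trivially with both $H^1(E)$ and $H^1(E^*)$. This equation is the source
of the coefficient $-\frac12$ above.

Section 1 works out a one-parameter family of solutions containing this
example. All but countably many of them are stable for every K\"ahler class.
Section 2 shows that solutions persist when the equations of $X$ are
perturbed. In Section 3 we show that conditions (2), (3), (4) and (9) are
inconsistent unless $X$ has holonomy exactly $SU(3)$. In particular the
bundles $F$ sought in \cite{T} do not exist, and no other choice of $E$ on
those 3-folds could succeed.

\section{The Tian-Yau 3-fold}

On $\Pee^3\times\Pee^3$, with coordinates $x_0,\ldots,x_3$ and
$y_0,\ldots,y_3$, put
$$
f=\sum x_i^3,\qquad g=\sum y_i^3,\qquad p=\sum x_iy_i.
$$
Let $S$ be the Fermat cubic surface, $Z=\{f=g=0\}=S\times S$, and
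$Y=\{p=0\}\subset Z$. We check below that $Y$ is smooth. Being an ample
anticanonical divisor, it is a simply-connected Calabi-Yau 3-fold, and so has
holonomy $SU(3)$ \cite{B}. Write $\omega_1,\omega_2$ for the first Chern
classes of $\OO(1,0)$ and $\OO(0,1)$.

The group $\Gamma\cong\Z_3^4$ of quadruples of cube roots of unity acts by
$x_i\mapsto\zeta_ix_i$, $y_i\mapsto\zeta_i^{-1}y_i$. Let $G\subset\Gamma$ be
generated by $(1,1,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/3}$. Its fixed
points on $Z$ are $([1:-\zeta^k:0:0],[1:-\zeta^l:0:0])$, and there
$p=1+\zeta^{k+l}\ne0$. So
$$
X:=Y/G
$$
is smooth, with $\pi_1(X)=\Z_3$.

We will need the cohomology of $\OO_Y(m,n)$ for $m,n\ge0$ not both zero. Apply
the K\"unneth formula to $0\to\OO_Z(m-1,n-1)\to\OO_Z(m,n)\to\OO_Y(m,n)\to0$.
We find that the sections are the polynomials modulo $(f,g,p)$, and that the
only higher cohomology is
\begin{equation} \label{lines}
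H^1(\OO_Y(m,0))\cong\big(\C[x]/(f)\big)_{m-1}\otimes H^2(\OO_S(-1))
\end{equation}
and its analogue for $\OO_Y(0,n)$. On the two lines $H^2(\OO_S(-1))$, one for
each factor of $Z$, the group $\Gamma$ acts as it does on
$1/x_0x_1x_2x_3$ and $1/y_0y_1y_2y_3$. It therefore acts trivially on
$H^3(\OO_Y)\cong H^4(\OO_Z(-1,-1))$. Thus $X$ has trivial canonical bundle
and holonomy $SU(3)$.

Call $a,b\in\C^4$ \emph{admissible} if, setting $d_i=a_ib_i$,
\begin{equation} \label{adm}
a_0=a_1=a_2,\qquad a_i+b_i=c\ \text{ is independent of }i,\qquad
\sum_{i\in I}d_i\ne0
\end{equation}
for every non-empty $I\subset\{0,1,2,3\}$. Label the summands of two bundles
on $Y$ by symbols $\theta_i,\phi_i,u,v,w$:
\begin{align*}
P&=\bigoplus_i\OO(1,0)\,\theta_i\ \oplus\ \bigoplus_i\OO(0,1)\,\phi_i,\\
Q&=\OO(3,0)\,u\ \oplus\ \OO(0,3)\,v\ \oplus\ \OO(1,1)\,w.
\end{align*}
Define $\Phi\colon P\to Q$ by
$$
\Phi(\theta_i)=a_iy_iw-x_i^2u,\qquad \Phi(\phi_i)=b_ix_iw-y_i^2v.
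$$
This is onto. Otherwise, at some point of $Y$ there would be numbers
$(u,v,w)\ne0$ with $ux_i^2=a_iwy_i$ and $vy_i^2=b_iwx_i$ for all $i$. These
equations force $uvw\ne0$. They also show that $x_i$ and $y_i$ are non-zero
for the same set $I$ of indices, and that $uvx_iy_i=w^2d_i$ for $i\in I$.
Then $p=0$ contradicts (\ref{adm}). The case $a_i=b_i=1$ proves that $Y$ is
smooth.

The nowhere vanishing section $e=\sum x_i\theta_i+\sum y_i\phi_i$ of $P$ has
$\Phi(e)=cpw-fu-gv=0$. So we get bundles $N$ and $V$, of ranks 5 and 4, from
\begin{equation} \label{NV}
0\to N\to P\stackrel{\Phi}\To Q\to0,\qquad\quad
0\to\OO\stackrel{e}\To N\to V\to0.
\end{equation}
Denote by $\epsilon\in H^1(V^*)$ the class of the second extension. Everything
is $\Gamma$-equivariant if $u,v,w$ are fixed and
$\theta_i\mapsto\zeta_i^{-1}\theta_i$, $\phi_i\mapsto\zeta_i\phi_i$.
\emph{We define $E$ to be the descent of $V^*$ to $X$.}

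There is a second description of $N$. The kernel $M$ of
$(x_i^2)\colon\OO_S(1)^{\oplus4}\to\OO_S(3)$ is an extension
$0\to\OO_S\to M\to TS\to0$. If $M_1,M_2$ are its pull-backs from the two
factors of $Z$, then $N$ is the kernel of the surjection
$M_1\oplus M_2\to\OO(1,1)$ given by the $w$-component of $\Phi$.

Finally, let $V_s$ and $E_s$ be the bundles given by
\begin{equation} \label{family}
a=\Big(-s,-s,-s,\frac1{1+s}\Big),\qquad b=\Big(1,1,1,\frac{-s^2}{1+s}\Big),
\qquad c=1-s.
\end{equation}
For real $s>0$ all the $d_i$ are negative, so these are admissible.

(When $s=1$ we have $c=0$, and the construction makes sense on all of $Z$.
Change the signs of the $\theta_i$. Then $(M_1\oplus M_2)/e$ becomes the
Atiyah extension of $TZ$ for $\OO(1,1)$, and its map to $\OO(1,1)$ is
differentiation of $\sum b_ix_iy_i$. The zero locus $Y'$ of this section is
smooth, by the calculation above and $\sum_Ib_i^3\ne0$. So
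$V_1=TZ(-\log Y')|_Y$, and $E_1$ is the example of the introduction.)

\begin{Theorem} \label{main}
For every real $s>0$ the bundle $E=E_s$ on $X$ satisfies all of the
conditions (1)--(9), with respect to any K\"ahler class
$\lambda_1\omega_1+\lambda_2\omega_2$, $\lambda_i>0$. More precisely,
\begin{itemize}
\item[(a)] $\Lambda^4E\cong\OO_X$, $\chi(E)=3$, and $c_2(E)=c_2(X)$ in
$H^4(X;\Z)$.
\item[(b)] $E$ is slope-stable, and its Hermitian-Yang-Mills connection has
holonomy $SU(4)$. For all but countably many $s$ this is true for every
K\"ahler class on $X$.
\item[(c)] $h^1(E)=5$, $h^1(E^*)=8$ and $h^1(\Lambda^2E)=1$. For each
non-trivial flat line bundle $\alpha$, the bundle
$\Lambda^2E\otimes\alpha\cong\Lambda^2E^*\otimes\alpha$ is acyclic.
\item[(d)] The pairing (5) is non-zero for both $E$ and $E^*$.
\item[(e)] The pairing $H^1(\End E)\otimes H^1(E)\otimes H^1(E^*)\to\C$ is
zero.
\end{itemize}
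\end{Theorem}

\begin{Proof}
We work on $Y$. Cohomology on $X$, twisted by a flat line bundle, is the
corresponding eigenspace of $G$ in cohomology on $Y$.

The $s\in\C$ for which (\ref{family}) is admissible form a Zariski open set
$U$. It contains $s=\zeta$, where all the $a_i$ are equal and all the $b_i$
are equal. There $\Phi$ is, after rescaling, the Jacobian matrix of $(f,g,p)$.
So $N$ is an extension of $TY$ by the span of the two Euler vector fields,
giving an equivariant sequence
\begin{equation} \label{tangent}
0\to\OO\to V_\zeta\to TY\to0.
\end{equation}
As $U$ is connected, every $E_s$ is topologically $T^*X\oplus\OO_X$. Hence
$c_2(E)=c_2(X)$ and $c_1(E)=0$ in integral cohomology. Since $H^1(\OO_X)=0$,
it follows that $\Lambda^4E$ is trivial. On $Y$ we have $\omega_i^3=0$ and
$(\omega_1+\omega_2)^3=54$, so by (\ref{NV}) and Riemann-Roch
$$
\chi(V)=ch_3(P)-ch_3(Q)=-\tfrac16(\omega_1+\omega_2)^3=-9.
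$$
Thus $\chi(E)=\frac13\chi(V^*)=3$, which proves (a).

\emph{The lemmas that follow hold for all admissible $a,b$ with $a_3\ne a_0$.}
This includes (\ref{family}) for $s>0$, and is symmetric in the two factors
of $Z$. Put
$$
J=\C[x]/(x_0^2,\ldots,x_3^2),\qquad J'=\C[y]/(y_0^2,\ldots,y_3^2),
$$
$$
R=\C[x,y,u,v,w]\big/\big(f,\,g,\,p,\,\Phi(\theta_i),\,\Phi(\phi_i)\big).
$$
Let $R_k\subset R$ be the graded piece
$H^0(S^kQ)/\Phi H^0(P\otimes S^{k-1}Q)$. Extending $\Phi$ to a derivation of
$\Lambda^\bullet P\otimes S^\bullet Q$ gives resolutions
\begin{equation} \label{kos}
0\to\Lambda^kN\to\Lambda^kP\to\Lambda^{k-1}P\otimes Q\to\cdots\to S^kQ\to0.
\end{equation}
These induce maps $R_k\to H^k(\Lambda^kN)\to H^k(\Lambda^kV)$. Because $\Phi$
is a derivation, they take products in $R$ to cup-products, up to sign.

\begin{Lemma} \label{coh}
(i) For $k=1,2,3$ we have $H^0(\Lambda^kV)=0=H^3(\Lambda^kV)$.

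(ii) The map $R_1\to H^1(V)$ is onto, and there is an exact sequence
$$
0\to H^2(N)\to H^2(V)\stackrel{\epsilon}\To H^3(\OO_Y)\to0.
$$
Here $H^2(N)\cong J_2\oplus J'_2$ has no $\Gamma$-invariants, and its
$G$-invariants have dimension 4.

(iii) $H^2(\Lambda^2N)$ is spanned by $e\wedge H^2(N)$ and the image of $R_2$.
The map $R_2\to H^2(\Lambda^2V)$ is onto.
\end{Lemma}

\begin{Proof}
The monomials $x_jx_i^2$ are linearly independent, as are the $y_jy_i^2$. So
a section of $N$ must have the form
$\lambda\sum x_i\theta_i+\mu\sum y_i\phi_i$. Its image under $\Phi$ is
$(\lambda-\mu)w\sum a_ix_iy_i$, and $a_3\ne a_0$ gives $\lambda=\mu$. Hence
$H^0(V)=0$.

By (\ref{lines}), $H^1(P)\to H^1(Q)$ is the sum of the injection
$\C^4\to\C[x]_2$ given by the $x_i^2$ and its analogue in $y$. So
$R_1\to H^1(N)$ is onto, $H^2(N)\cong J_2\oplus J_2'$, and $H^3(N)=0$. The
second sequence in (\ref{NV}) now gives $H^1(N)\cong H^1(V)$, the exact
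sequence in (ii), and $H^3(V)=0$. The class of $x_ix_j$ in $H^2(N)$ has
character $\zeta_i\zeta_j\cdot\zeta_0\zeta_1\zeta_2\zeta_3$, and that of
$y_iy_j$ has the inverse character. This is never trivial on $\Gamma$, and is
trivial on $G$ just for $\{i,j\}=\{0,1\}$ or $\{2,3\}$. This proves (ii).

For $k=2$ the hypercohomology spectral sequence of (\ref{kos}) has only two
rows, by (\ref{lines}). The $H^0$ row contributes the image of $R_2$ to
$H^2(\Lambda^2N)$. Writing $\Sigma=\C[x]/(f)$, the $H^1$ row is the sum of
$$
\Lambda^2\C^4\otimes\Sigma_1\To\C^4\otimes\Sigma_3\To\Sigma_5
$$
and its analogue in $y$. This is a piece of the Koszul complex of the $x_i^2$
on $\Sigma$, whose homology is $\mathrm{Tor}^{\C[x]}(J,\Sigma)$. Since
$f=\sum x_i\cdot x_i^2$ acts as zero on $J$, we have $\mathrm{Tor}_0=J$ and
$\mathrm{Tor}_1=J\cdot\sum x_i\theta_i$.

So the cokernel on the right is $J_5=0$. This gives $H^3(\Lambda^2N)=0$, and
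hence $H^3(\Lambda^2V)=0$. The rest of (i) is Serre duality. The homology in
the middle is $J_2\cdot\sum x_i\theta_i$, which is exactly the image of
$J_2\subset H^2(N)$ under the map of spectral sequences induced by $e\wedge$.
This proves the first part of (iii).

For the second part, the sequence
$0\to V\stackrel{e\wedge}\To\Lambda^2N\to\Lambda^2V\to0$ yields
\begin{equation} \label{long}
H^1(\Lambda^2V)\stackrel{\epsilon}\To H^2(V)\stackrel{e\wedge}\To
H^2(\Lambda^2N)\To H^2(\Lambda^2V)\To0,
\end{equation}
where the first map is, up to sign, contraction with $\epsilon$. The
surjection on the right kills $e\wedge H^2(N)$.
\end{Proof}

In particular $h^1(E)=h^2(E^*)=4+1=5$, and then $\chi(E)=3$ gives
$h^1(E^*)=8$.

\begin{Lemma} \label{stable}
$V$ is slope-stable with respect to $\lambda_1\omega_1+\lambda_2\omega_2$ for
all $\lambda_1,\lambda_2>0$.
\end{Lemma}

\begin{Proof}
We first show that a $\Gamma$-invariant subsheaf of rank $k=1,2$ or $3$ has
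negative degree. By the Lefschetz theorem
$\mathrm{Pic}\,Y=\mathrm{Pic}\,S\times\mathrm{Pic}\,S$. Since
$S/\Gamma\cong\Pee^2$ and the hyperplane class of $S$ is primitive, the
determinant of the subsheaf is some $\OO(m,n)$. So there is a non-zero map
$\OO(m,n)\to\Lambda^kV$.

Let $C\subset Y$ be the fibre over a general point $y$ of the second factor.
It is a smooth cubic curve in the plane $\sum x_iy_i=0$, and all $y_i\ne0$.
The map $M_1\to\OO(1,1)$ is onto along $C$. Indeed, where it vanishes the
vectors $(x_i^2)$ and $(a_iy_i)$ are proportional, so $p=0$ reads
$\sum x_i^3/a_i=0$. Together with $f=0$ this gives $x_3=0$, and so $y_3=0$,
a contradiction.

The kernel $N_1$ of this map on $C$ has rank 2 and trivial determinant, and
projection to the tangent bundle of the second factor gives
$$
0\to N_1\to V|_C\to\OO_C^{\oplus2}\to0.
$$
Thus $\Lambda^kV|_C$ is filtered by copies of $\OO_C$ and $N_1$. A section of
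$N_1(-1)\subset\OO_C^{\oplus4}$ is a constant vector $(\mu_i)$ for which
$\sum\mu_ix_i^2$ vanishes on $C$, and so is divisible by $\sum x_iy_i$. But a
non-zero reducible diagonal quadric involves at most two variables. Hence
$H^0(N_1(-1))=0$, and therefore $m\le0$. By symmetry $n\le0$, and
$(m,n)\ne(0,0)$ by Lemma \ref{coh}(i). So the degree is negative.

The K\"ahler class is $\Gamma$-invariant, so the maximal destabilising
subsheaf of $V$ is too. It follows that $V$ is semistable. The sum of all its
stable subsheaves of degree 0 is invariant and of degree 0, so has rank 4.
We can therefore choose reflexive stable subsheaves of degree 0 whose sum is
direct and of rank 4. The inclusion of this sum in $V$ is an isomorphism in
codimension one, by degree, and so everywhere. Thus $V$ is polystable.

The 3-group $\Gamma$ must permute the isotypic summands of $V$ transitively.
Their number is then a power of 3 dividing 4, so $V\cong W^{\oplus r}$ with
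$W$ stable. Finally $r$ divides both 4 and $\chi(V)=-9$, so $r=1$.
\end{Proof}

To treat all K\"ahler classes at once we specialise to (\ref{tangent}). For a
line bundle $L$ on $Y$ and $k=1,2,3$, the set of $s\in U$ with
$\mathrm{Hom}(L,\Lambda^kV_s)\ne0$ is Zariski closed, so is finite or all of
$U$. There are countably many $L$. Take $s>0$ outside all of the finite sets,
and let $L$ be the determinant of a rank $k$ subsheaf of $V_s$. Then $L$ maps
non-trivially to $\Lambda^kV_\zeta$, and so to one of $\OO_Y$, $TY$ and
$\Lambda^2TY\cong T^*Y$. These are stable of degree 0 for every K\"ahler
class, since by Yau's theorem each class contains a metric of holonomy
$SU(3)$. So either $\deg L<0$ or $L\cong\OO_Y$, and Lemma \ref{coh}(i)
excludes the latter. Hence $V_s$ is stable for every K\"ahler class.

Whenever $V$ is stable, so is $E$, and by \cite{UY} it has a
Hermitian-Yang-Mills connection with holonomy in $SU(4)$. On the
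simply-connected cover $Y$ the holonomy group is connected and acts
irreducibly on $\C^4$. Its complexified Lie algebra is therefore
$\mathfrak{sl}_4$, $\mathfrak{sp}_4$, $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$
or $\mathfrak{sl}_2$. In the last three cases the representation is self-dual.
That would give $V\cong V^*$, and so $\chi(V)=0$ by Serre duality, which is
false. This proves (b).

Next we compute $H^2(\Lambda^2V)$, starting with an upper bound. Let
$t_i=wx_iy_i\in R_1$. These elements are $\Gamma$-invariant.

\begin{Lemma} \label{R2}
We have $t_3=0$, and $R_2$ is spanned by $t_0t_1$. Moreover
$t_0t_2=t_1t_2=t_0t_1$ and $t_0^2=t_1^2=t_2^2=-2t_0t_1$.
\end{Lemma}

\begin{Proof}
In $R$ we have $ux_i^2=a_iwy_i$ and $vy_i^2=b_iwx_i$. So the relations $wp=0$
and $uf=0$ read $\sum t_i=0$ and $\sum a_it_i=0$. As $a_3\ne a_0$,
\begin{equation} \label{t}
t_3=0,\qquad t_0+t_1+t_2=0.
\end{equation}
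Reducing each of $ux_i^2x_j^2$ and $vy_i^2y_j^2$ in two ways gives
\begin{equation} \label{swap}
a_iwy_ix_j^2=a_jwy_jx_i^2,\qquad b_iwx_iy_j^2=b_jwx_jy_i^2.
\end{equation}
Also, for any monomial $q$ divisible by $x_i$ or by $y_i$,
\begin{equation} \label{uv}
uv\,x_iy_i\,q=d_iw^2q.
\end{equation}

Replacing $ux_i^2$ or $vy_i^2$ raises the power of $w$, so $R_2$ is spanned by
the monomials divisible by neither. With $\{i,j,k,l\}=\{0,1,2,3\}$, these
fall into the following four groups.

\emph{The monomials $w^2x_ix_jy_ky_l$.} By (\ref{uv}),
$0=p\cdot uvx_ix_jy_ky_l$ is $d_0+d_1+d_2+d_3$ times this monomial, which
therefore vanishes.

\emph{The monomials $w^2x_jx_ky_i^2$ and $uwx_0x_1x_2x_3y_l$, and their
analogues with the factors of $Z$ exchanged.} Put $n=ux_ix_jx_k$. Then
$nt_i=a_iw^2x_jx_ky_i^2$ and $nt_l=uwx_0x_1x_2x_3y_l$. By (\ref{swap}),
$$
nt_i/d_i=nt_j/d_j=nt_k/d_k.
$$
If $3\in\{i,j,k\}$ this common value is zero by the first equation in
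(\ref{t}). If $l=3$ it is zero by the second. In both cases $nt_l=0$ too.

\emph{The monomials $nt_0,\ldots,nt_3$, where now $n=wx_iy_j$, together with
$w^2x_j^2y_i^2$ and $m=uvx_iy_jx_ky_kx_ly_l$.} By (\ref{swap}),
$$
d_j\,nt_i=a_ib_j\,w^2x_j^2y_i^2=d_i\,nt_j.
$$
Multiplying $p$ by $uvx_iy_jx_ky_k$ and by $uvx_iy_jx_ly_l$ gives
$$
(d_i+d_j+d_k)\,nt_k=-m=(d_i+d_j+d_l)\,nt_l.
$$
If $3\in\{k,l\}$, the second line gives $m=nt_k=nt_l=0$. Then
$nt_i+nt_j=0$, and the first line vanishes because $d_i+d_j\ne0$. If
$3\in\{i,j\}$, the first line vanishes at once, so $nt_k+nt_l=0$. But now
$d_k=d_l$, so the second line gives $nt_k=nt_l$. Again everything vanishes.

\emph{The monomials $t_i^2$, $t_it_j$ and $m_l=uvx_iy_ix_jy_jx_ky_k$.}
Multiplying $p$ by $uvx_iy_ix_jy_j$ gives
$$
(d_i+d_j)\,t_it_j+m_k+m_l=0.
$$
Taking $j=3$ shows that any two of $m_0,m_1,m_2$ sum to zero, so all three
vanish. The remaining equations say that $2d_0t_it_j=-m_3$ for distinct
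$i,j\le2$. Together with (\ref{t}) this proves the lemma.
\end{Proof}

So $H^2(\Lambda^2V)$ is spanned by the image of $t_0t_1$. By (\ref{long}),
whether this survives depends on the one remaining class in $H^2(V)$, which
comes from $H^3(\OO_Y)$.

\begin{Lemma} \label{jump}
Suppose that $c\ne0$. Then $H^2(\Lambda^2V)\ne0$ if and only if
$$
a_0^2a_3+b_0^2b_3=0.
$$
\end{Lemma}

\begin{Proof}
We will construct a class $\kappa\in H^2(V)$ with non-zero image in
$H^3(\OO_Y)$, such that $e\wedge\kappa\in H^2(\Lambda^2N)$ is, up to sign,
the image of
\begin{equation} \label{Delta}
\Delta=\sum_it_i^2\Big(\prod_{j\ne i}a_j+\prod_{j\ne i}b_j\Big)\in R_2.
\end{equation}
This will suffice, because $\Delta=-6(a_0^2a_3+b_0^2b_3)\,t_0t_1$ by Lemma
\ref{R2}. If the coefficient is non-zero, (\ref{long}) shows that $t_0t_1$
dies in $H^2(\Lambda^2V)$. If it is zero, then $\kappa$ lifts to a non-zero
element of $H^1(\Lambda^2V)\cong H^2(\Lambda^2V)^*$.

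We use the double \v Cech complex of the covers $\{x_i\ne0\}$ and
$\{y_i\ne0\}$ of $Y$. This computes cohomology, since the sets
$\{x_Iy_{I'}\ne0\}$ are affine for non-empty $I,I'$; here $x_I=\prod_{i\in
I}x_i$, and so on. Introduce variables $\xi_i,\eta_i$, and let all of
$\xi_i,\eta_i,\theta_i,\phi_i$ anticommute. \emph{When $I$ and $I'$ are both
non-empty}, $\xi_I\eta_{I'}q$ denotes the cochain of degree $|I|+|I'|-2$ with
value $q/x_Iy_{I'}$ on $\{x_Iy_{I'}\ne0\}$. Put
$$
\xx=\sum x_i\xi_i,\qquad\yy=\sum y_i\eta_i.
$$
The \v Cech differential $\delta$ is then left multiplication by $\xx+\yy$,
and a global section $r$ is the cochain $\xx\yy r$. The odd derivation $\Phi$
anticommutes with $\delta$, and $\delta+\Phi$ computes the hypercohomology of
the resolutions (\ref{kos}).

For four anticommuting variables $\psi=(\psi_i)$ write
$\iota_z=\sum z_i\,\partial/\partial\psi_i$, and set
\begin{align*}
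A(\psi)&=\iota_{(x_i^2)}\,\psi_0\psi_1\psi_2\psi_3,&
A'(\psi)&=\iota_{(a_iy_i)}A(\psi),\\
B(\psi)&=\iota_{(y_i^2)}\,\psi_0\psi_1\psi_2\psi_3,&
B'(\psi)&=\iota_{(b_ix_i)}B(\psi).
\end{align*}
Then $(\sum x_i\psi_i)A=f\psi_0\psi_1\psi_2\psi_3$. In particular $A(\xi)$ is
a cocycle on $S$ whose coboundary in $H^3(\OO_{\Pee^3}(-4))$ is the standard
generator. So $A(\xi)$ generates $H^2(\OO_S(-1))$, and likewise $B(\eta)$.
On $Z$ we have
\begin{align*}
\textstyle(\sum x_i\psi_i)A&=0,&
\textstyle(\sum x_i\psi_i)A'&=\textstyle(\sum a_ix_iy_i)A,\\
\textstyle(\sum y_i\psi_i)B&=0,&
\textstyle(\sum y_i\psi_i)B'&=\textstyle(\sum b_ix_iy_i)B.
\end{align*}
Hence the expression
$$
\tau=A'(\xi+\theta)\,B(\eta+\phi)-A(\xi+\theta)\,B'(\eta+\phi)
$$
satisfies
\begin{equation} \label{tau}
\Phi\tau=0,\qquad(\xx+\yy+e)\,\tau=c\,p\,A(\xi+\theta)B(\eta+\phi).
\end{equation}
Let $\tau_k$ be its part of degree $k$ in $\theta,\phi$. On $Y$, then,
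$$
\delta\tau_0=0,\qquad\delta\tau_1=-e\tau_0,\qquad\delta\tau_2=-e\tau_1.
$$

Every term of $\tau_0$ and $\tau_1$ contains both a $\xi$ and an $\eta$. So
$\tau_0$ is a 3-cocycle with values in $\OO_Y$, and $\tau_1$ is a 2-cochain
with values in $N$. Modulo $e$, the latter defines a class
$\kappa\in H^2(V)$, whose image in $H^3(\OO_Y)$ is $\pm[\tau_0]$. By
(\ref{tau}) the coboundary of $[\tau_0]$ in $H^4(\OO_Z(-1,-1))$ is
$c\,[A(\xi)B(\eta)]$, which is non-zero as required.

The part of $\tau_2$ lacking either a $\xi$ or an $\eta$ is
$A'(\theta)B(\eta)-A(\xi)B'(\phi)$. The rest is a genuine 1-cochain with
values in $\Lambda^2N$. So $e\wedge\kappa=[e\tau_1]$ is represented by
\begin{equation} \label{obs}
\yy\,A(\xi)B'(\phi)-\xx\,B(\eta)A'(\theta).
\end{equation}

To identify the first term, let
$$
\Pi=\sum b_i\frac\partial{\partial\xi_i}\frac\partial{\partial\phi_i},\qquad
\iota=\sum b_ix_i\frac\partial{\partial\phi_i},\qquad
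\rho_k=\frac1{k!}\,\Pi^k\big(A(\xi)B(\phi)\big).
$$
As operators $\Pi\xx=\xx\Pi-\iota$, and $\Pi$ commutes with $\iota$ and with
$\Phi$. Since $\xx\rho_0=0$ and $\Phi\rho_0=w\iota\rho_0$, it follows that
$$
\xx\rho_k=\iota\rho_{k-1},\qquad\Phi\rho_k=w\,\iota\rho_k.
$$
Direct expansion gives
$$
\iota\rho_0=-A(\xi)B'(\phi),\qquad
\rho_3=\sum_ix_i^2y_i^2\prod_{j\ne i}b_j.
$$
Now $\yy\rho_1$ and $\yy\rho_2$ are genuine cochains, and
$$
(\delta+\Phi)(\yy\rho_1-w\yy\rho_2)=-\yy\,\iota\rho_0+w^2\yy\,\iota\rho_2
=\yy A(\xi)B'(\phi)-\xx\yy\,w^2\rho_3.
$$
So $\yy A(\xi)B'(\phi)$ is cohomologous to
$\xx\yy\sum_it_i^2\prod_{j\ne i}b_j$.

Exchanging $(x,\xi,\theta,a,u)$ with $(y,\eta,\phi,b,v)$ preserves $\delta$
and $\Phi$. It shows that $\xx B(\eta)A'(\theta)$ is cohomologous to
$\yy\xx\sum_it_i^2\prod_{j\ne i}a_j$. As $\yy\xx=-\xx\yy$, the cocycle
(\ref{obs}) is cohomologous to $\xx\yy\Delta$.
\end{Proof}

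The family (\ref{family}) was chosen to satisfy $a_0^2a_3+b_0^2b_3=0$. So
$H^2(\Lambda^2V_s)\ne0$ for positive $s\ne1$, and by semicontinuity for $s=1$
as well. By Lemmas \ref{coh} and \ref{R2},
\begin{equation} \label{higgs}
H^2(\Lambda^2V_s)=\C\,.\,[t_0t_1]\ne0,
\end{equation}
and $\Gamma$ acts trivially on it. Thus $H^2(\Lambda^2E^*\otimes\alpha)$ is
$\C$ for $\alpha$ trivial, and zero otherwise. Serre duality on $X$, the
isomorphism $\Lambda^2E\cong\Lambda^2E^*$ and Lemma \ref{coh}(i) complete the
proof of (c). The twisted pairings for $E$ and $E^*$ therefore vanish as soon
as $\alpha$ is non-trivial.

By (\ref{higgs}) the classes $t_0,t_1\in H^1(E^*)$ have non-zero product in
$H^2(\Lambda^2E^*)$. By Serre duality this is the assertion of (d) for $E^*$.
(As in the first example of \cite{T}, pairings with $\alpha$ trivial and
$\beta\cong\gamma^{-1}$ non-trivial need not vanish. For instance
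$wx_0y_2\cdot wx_2y_0=t_0t_2$.)

For the pairing on $E$, take $\Gamma$-invariants in (\ref{long}). By Lemmas
\ref{coh} and \ref{R2}, $H^2(\Lambda^2N)^\Gamma$ is spanned by $t_0t_1$, so by
(\ref{higgs}) it injects into $H^2(\Lambda^2V)$. Therefore both maps in
$$
H^1(\Lambda^2V)^\Gamma\stackrel{\epsilon}\To H^2(V)^\Gamma
\stackrel{\epsilon}\To H^3(\OO_Y)
$$
are onto. So there is an invariant class
$h\in H^1(\Lambda^2V)\cong H^1(\Lambda^2V^*)$ with
$h\wedge\epsilon\wedge\epsilon\ne0$. As $\epsilon$ is invariant too, both
classes descend to $X$. This proves (d).

It remains to prove (e). By Serre duality it follows from

\begin{Lemma} \label{end}
The product $H^1(V^*)\otimes H^1(V)\to H^2(\End V)$ is zero.
\end{Lemma}

\begin{Proof}
Consider the $\C[x,y]$-module $\HH=\bigoplus_{m,n}H^1(V^*(m,n))$. Take
$\nu\in H^1(V^*)$, and represent a class in $H^1(V)$ by $r\in H^0(Q)$, using
Lemma \ref{coh}(ii). Up to sign, their product is the image of $\nu r$ under
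$$
H^1(V^*\otimes Q)\to H^2(V^*\otimes N)\to H^2(\End V).
$$
So it is enough to show that $\nu r$ vanishes in the cokernel of
$H^1(V^*\otimes P)\to H^1(V^*\otimes Q)$. This cokernel is a graded piece of
$\HH\otimes_{\C[x,y]}R$.

The maps $x_i\colon\OO\to\OO(1,0)$ and $y_i\colon\OO\to\OO(0,1)$ extend to
$N\subset P$, so all the $x_i$ and $y_i$ annihilate $\epsilon$. Thus
$\C\epsilon$ is a submodule of bidegree $(0,0)$. Replacing $\HH$ by
$\HH/\C\epsilon$ changes neither $\nu r$ nor the cokernel.

Next we find generators for $H^1(V^*)$. With $M_{12}=(M_1\oplus M_2)/e$ there
are exact sequences on $Y$
$$
0\to T^*Z|_Y\to M_{12}^*\to\OO\to0,\qquad
0\to\OO(-1,-1)\to M_{12}^*\to V^*\to0.
$$
The groups $H^2(T^*Z(-1,-1))$ and $H^2(\OO_Y(-1,-1))$ are zero by
Kodaira-Nakano vanishing, and $H^1(\OO_Y)=0$. So each of the maps
$$
H^1(T^*Z)\to H^1(T^*Z|_Y)\to H^1(M_{12}^*)\to H^1(V^*)
$$
is onto. By linearity and symmetry we may assume that $\nu$ comes from
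$H^1(T^*S)$ on the first factor.

The projection $N\to M_1$ takes $e$ to the Euler vector field, so the
extension class of $M$ in $H^1(T^*S)$ maps to $\epsilon$. The quotient of
$\bigoplus_mH^1(T^*S(m))$ by the submodule generated by this class is
$\bigoplus_mH^1(M^*(m))$. From
$0\to\OO_S(-3)\to\OO_S(-1)^{\oplus4}\to M^*\to0$ and Serre duality we get
$$
H^1(M^*(m))\cong(J_{2-m})^*\cong J_{2+m}.
$$
These isomorphisms respect the module structures, since $J$ is Gorenstein with
socle in degree 4. We obtain a $\C[x]$-linear map $J\to\HH/\C\epsilon$ under
which $\nu$ comes from $J_2$. It therefore suffices to prove that
\begin{equation} \label{zero}
u\,\C[x]_5\ +\ w\,\C[x]_3\C[y]_1\ +\ v\,\C[x]_2\C[y]_3
\quad\text{vanishes in }J\otimes_{\C[x]}R.
\end{equation}

In this ring $x_i^2=0$, so $\C[x]_5=0$ and $wy_i=0$. Hence also
$vy_i^2y_j=b_ix_iwy_j=0$ for all $i,j$. With $\{i,j,k,l\}=\{0,1,2,3\}$, the
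only monomials left are $vx_ix_jy_jy_ky_l$ and $vy_kx_iy_ix_jy_j$. The first
equals $p\cdot vx_iy_ky_l=0$. For fixed $k$ there are three of the second
kind. The relations $p\cdot vy_kx_iy_i=0$ say that any two of them sum to
zero, so all three vanish.
\end{Proof}

This completes the proof of Theorem \ref{main}.
\end{Proof}

\section{The Tian-Yau 3-fold deformed}

The symmetry group $\Gamma$ made the calculations possible, but the existence
of solutions does not depend on it. Let $f(x)$, $g(y)$ and $p(x,y)$ now be any
$G$-invariant forms of bidegrees $(3,0)$, $(0,3)$ and $(1,1)$, and put
$X=\{f=g=p=0\}/G$.

Fix a positive $s\ne1$, and let $a,b,c$ be as in (\ref{family}). For
$z\in\C$ set
$$
p_1=\sum a_ix_iy_i+zx_3y_3,\qquad p_2=cp-p_1,
$$
$$
\Phi(\theta_i)=w\frac{\partial p_1}{\partial x_i}
-\frac u3\frac{\partial f}{\partial x_i},\qquad
\Phi(\phi_i)=w\frac{\partial p_2}{\partial y_i}
-\frac v3\frac{\partial g}{\partial y_i}.
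$$
We still have $\Phi(e)=0$. Call the forms of Section 1, together with $z=0$,
the \emph{base point}. Near it the two cubic surfaces and the 3-fold are
smooth, $G$ acts freely, and $\Phi$ is onto. So (\ref{NV}) defines a
holomorphic family of bundles $E$, equal to $E_s$ at the base point.

\begin{Theorem}
For every $G$-invariant $(f,g,p)$ sufficiently close to the forms of Section 1
there is a $z$ for which $E$ satisfies all of the conditions (1)--(9), with
respect to $\omega_1+\omega_2$. It is stable with holonomy $SU(4)$, and parts
(a), (c), (d) and (e) of Theorem \ref{main} hold for it.
\end{Theorem}

\begin{Proof}
At the base point $\Lambda^2E$ has $h^0=h^3=0$ and $h^1=h^2=1$. So nearby its
cohomology is computed by a complex $\C\stackrel{\mu}\To\C$ in degrees 1 and
2, where $\mu$ is a holomorphic function of $(f,g,p,z)$ vanishing at the base
point.

Keep the original $f,g,p$ and take $z\ne0$ small. This gives the admissible
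pair in which $a_3,b_3$ are replaced by $a_3+z,\,b_3-z$. The expression in
Lemma \ref{jump} becomes $(s^2-1)z\ne0$, so $\mu\ne0$. Thus $z=0$ is an
isolated zero of $\mu$ on this line. By Rouch\'e's theorem, for each nearby
$(f,g,p)$ there is a small $z$ with $\mu=0$. We claim that every point of
$\{\mu=0\}$ near enough to the base point has the stated properties.

Part (a) follows from the topology, as before. Slope-stability of $V$ is an
open condition \cite{M}, and it implies the statement about holonomy as in
Section 1. Acyclicity of the twists $\Lambda^2E\otimes\alpha$ is open too, as
is the vanishing of $H^0(V)$ and $H^3(V)$.

Now let $J,J'$ be the Jacobian rings of the smooth cubics $f,g$. The proof of
Lemma \ref{coh} still shows that $R_1\to H^1(V)$ is onto and that
$h^2(V)=\dim J_2+\dim J_2'+1=13$. So the $h^i(V)$ are constant, and by
semicontinuity so are the dimensions of their $G$-eigenspaces. This gives (c).
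It also shows that $H^1(E)$, $H^1(E^*)$ and $H^1(\Lambda^2E)$ form vector
bundles over $\{\mu=0\}$. The two pairings in (d) therefore vary continuously
there, and remain non-zero.

Finally, the proof of Lemma \ref{end} uses the particular equations only to
verify (\ref{zero}) and its analogue for the second factor. Each of these says
that a linear map between fixed spaces of polynomials, depending continuously
on $(f,g,p,z)$, is onto. That is an open condition, so (e) holds.
\end{Proof}

\section{$K3\times T^2$, $T^6$ and their quotients}

We finish by showing that a 3-fold of holonomy $SU(3)$ was unavoidable. The
argument is the usual curvature proof of the Bogomolov inequality, with the
K\"ahler form replaced by a parallel piece of it. As in Witten's problem, $E$
and $F$ are polystable for the same K\"ahler class. We can even allow an
effective curve in (9), as physicists often do.

\begin{Theorem}
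Let $(X,\Omega)$ be a compact Ricci-flat K\"ahler 3-fold whose holonomy is a
proper subgroup of $SU(3)$. Let $E$ and $F$ be $\Omega$-polystable bundles of
any ranks, with $c_1(E)=0=c_1(F)$. Suppose that, in real cohomology,
$c_2(X)-c_2(E)-c_2(F)$ is zero or the class of an effective curve. Then
$\chi(E)=0$.
\end{Theorem}

\begin{Proof}
By \cite{UY}, $E$ and $F$ carry Hermitian-Yang-Mills connections. By the
decomposition theorem \cite{B}, a finite \'etale cover of $X$ is, as a
K\"ahler manifold, either a flat torus or the product of a $K3$ surface and an
elliptic curve. Pulling back the connections, we may replace $X$ by this
cover.

In the product case let $\sigma$ be the K\"ahler form of the $K3$ factor. In
the torus case let $\sigma=i\,dz_1d\bar z_1+i\,dz_2d\bar z_2$, in flat unitary
coordinates. Either way $\sigma$ is closed and $c_2(X)\,.\,\sigma=0$, and at
each point there is a coframe in which
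$$
\sigma=i\,dz_1d\bar z_1+i\,dz_2d\bar z_2,\qquad
\Omega=\sigma+i\,dz_3d\bar z_3.
$$
Write $i/2\pi$ times the curvature of $E$ as
$\Theta=i\sum\Theta_{jk}\,dz_jd\bar z_k$. Then $\Theta_{jk}^*=\Theta_{kj}$,
and the Hermitian-Yang-Mills equation is
$\Theta_{11}+\Theta_{22}+\Theta_{33}=0$. As $c_1(E)=0$,
\begin{align*}
c_2(E)\,.\,\sigma=-\frac12\int_X\tr\Theta^2\wedge\sigma
&=\int_X\Big(|\Theta_{13}|^2+|\Theta_{23}|^2
-\tr\big((\Theta_{11}+\Theta_{22})\Theta_{33}\big)\Big)\frac{\Omega^3}6\\
&=\int_X\big(|\Theta_{13}|^2+|\Theta_{23}|^2+|\Theta_{33}|^2\big)
\frac{\Omega^3}6\ \ge\ 0.
\end{align*}
Likewise $c_2(F)\,.\,\sigma\ge0$, and $\sigma$ is non-negative on effective
curves. These three contributions add up to $c_2(X)\,.\,\sigma=0$, so each is
zero.

Hence $\Theta_{j3}=0=\Theta_{3j}$ for all $j$. Thus $\Theta$ involves only
$dz_1,dz_2$ and their conjugates, and so $\Theta^3=0$. By Riemann-Roch,
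$\chi(E)=\frac16\int_X\tr\Theta^3=0$.
\end{Proof}

For the first example of \cite{T} the obstruction can be seen numerically. In
the notation of that paper $\sigma=\omega_2$. Putting
$\ell=\omega_2-\omega_1$, the two summands of its bundle $E$ have first Chern
classes $\pm(\ell+6\omega_T)$, and second Chern classes
$2[T]+3\omega_T\ell$ and $3[T]+3\omega_T\ell$. So
$$
c_2(E)=9[T]+6\omega_T(\omega_1-\omega_2),\qquad c_2(E)\,.\,\omega_2=6.
$$
(The second term of $c_2(E)$ is printed with the opposite sign in \cite{T}.)
Condition (9) would require $c_2(F)\,.\,\omega_2=-6$, which the inequality
above rules out.

\end{document}
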